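\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{theorem}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{frontmatter}

\title{S\'ark\"ozy's theorem for intersective polynomial maps over $\Fq[t]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the density of a set of vectors of polynomials of degree less than $n$ whose differences avoid the non-zero values of an intersective polynomial map over $\Fq[t]$. The map may have any degree and any number of variables, and it need not have a root. We prove: (i)~a power saving $q^{-cn}$ for every even $q$; (ii)~the bound $e^{-c\sqrt n}$ for every odd $q$; (iii)~the same bounds for the van der Corput property; (iv)~a lower bound showing that, for odd $q$, the exponent $\sqrt n$ in the van der Corput bound is optimal up to a factor $\log n$. In particular, all non-constant intersective maps over $\Fq[t]$ have a power-saving van der Corput property if and only if $q$ is even.
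\end{abstract}

\end{frontmatter}

\section{Introduction}

By a theorem of Furstenberg and S\'ark\"ozy \cite{Sa}, every dense set of integers contains two distinct elements that differ by a square. Kamae and Mend\`es France \cite{KM} extended this to all non-zero polynomials that have a root modulo every positive integer. Over $\Fq[t]$, the polynomial method gives very strong bounds for polynomials that vanish somewhere \cite{Gr1}. The general case has been much less well understood, for three reasons: the polynomial method needs an actual root; Weyl differencing degenerates once the degree reaches the characteristic; and additive polynomials produce large exponential sums at irrational frequencies.

This paper gives bounds for every polynomial map for which a theorem of S\'ark\"ozy type can hold.

We first fix notation. Let $q$ be a power of a prime $p$. Put $A=\Fq[t]$, $K=\Fq(t)$, $K_\infty=\Fq((1/t))$ and $A_{<n}=\{a\in A:\deg a<n\}$. For $x\in K_\infty$, let $|x|=q^{\deg x}$ and let $\|x\|$ be the distance from $x$ to $A$. Put $e(x)=\exp(2\pi i\operatorname{Tr}_{\Fq/\FF_p}(x_{-1})/p)$, where $x_{-1}$ is the coefficient of $t^{-1}$ in $x$. Every character of $A$ has the form $u\mapsto e(\xi u)$, and it is trivial on $A_{<m}$ exactly when $\|\xi\|<q^{-m}$. For a place $v$ of $K$, we write $K_v$ for the completion, $O_v$ for its ring of integers, and $q_v=q^{\deg v}$. Averages are denoted by $\EE$.

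A \emph{polynomial map} $P:A^s\to A^l$ is an $l$-tuple of elements of $A[y_1,\dots,y_s]$.

\begin{definition}\label{def:int}
A polynomial map $P:A^s\to A^l$ is \emph{intersective} if every additive subgroup of finite index in $A^l$ contains a value of $P$.
\end{definition}

\begin{rmk}
For $s=l=1$ this is condition (P2) of \cite[Sec.~4]{AB2}. It is necessary for a theorem of S\'ark\"ozy type, because a subgroup of finite index is dense and is its own difference set. For a single polynomial of degree prime to $p$, it amounts to having a root modulo every non-zero element of $A$ (Corollary~\ref{criterion}).
\end{rmk}

\begin{definition}
Let $\alpha_P(n)$ be the largest density $|X|/q^{nl}$ of a set $X\subset A_{<n}^l$ such that $X-X$ contains no non-zero value of $P$. Let $\gamma_P(n)$ be the infimum of all $\varepsilon>0$ for which there is a real function $w$, supported on the non-zero values of $P$ in $A_{<n}^l$, with
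\begin{equation}\label{vdc}
\sum_z w(z)=1,\qquad \re\sum_z w(z)\chi(z)\geq-\varepsilon\quad\text{for all characters $\chi$ of $A^l$.}
\end{equation}
\end{definition}

The statement $\gamma_P(n)\to0$ is the \emph{van der Corput property}, and one always has $\alpha_P(n)\leq\gamma_P(n)$ (Lemma~\ref{delsarte}).

Green \cite{Gr1} proved $\alpha_P(n)\ll q^{-cn}$ for polynomials in one variable with $P(0)=0$, under a condition on the number of roots that was removed in \cite{LS} (see also \cite{BLW}). For intersective polynomials without a root, Ackelsberg and Bergelson \cite{AB1,AB2} proved the qualitative statements $\alpha_P(n)\to0$ and $\gamma_P(n)\to0$, the second in answer to a conjecture of L\^e, Liu and Wooley \cite{LLW}. To our knowledge, the earlier quantitative results for such polynomials save only a power of $n$ \cite{Li}. Over $\ZZ$, the bound of Green and Sawhney \cite{GS} for squares has recently been improved to a power saving for all intersective polynomials in one variable \cite{OA}.

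\begin{theorem}\label{mainthm}
Let $P:A^s\to A^l$ be an intersective polynomial map of degree $k\geq1$. There is a constant $c=c(q,s,l,k)>0$ such that, for all $n$ sufficiently large in terms of $P$,
\[
\alpha_P(n)\leq\gamma_P(n)\leq
\begin{cases}
q^{-cn} & \text{if $q$ is even},\\
e^{-c\sqrt n} & \text{if $q$ is odd}.
\end{cases}
\]
\end{theorem}

The proof is given in Section~\ref{proof}. Weights as in \eqref{vdc} were used to obtain a power saving by Green \cite{Gr2} for shifted primes, and by Kowalska \cite{Ko} for their analogue in $\FF_2[t]$. The method has been applied to squares and cubes in $\ZZ$ in \cite{FL,FLMMR}, and our weights are signed, as they are in \cite{FL}. The two ingredients particular to characteristic $p$ are a height bound for adelic roots (Theorem~\ref{adelic}) and a Weyl inequality in any degree and any number of variables (Theorem~\ref{weyl}).

Theorem~\ref{mainthm} leads to the following results:
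\begin{itemize}
\item a criterion for intersectivity, which yields examples with no root in $K$ (Corollary~\ref{criterion} and Example~\ref{quintic});
\item bounds for polynomial patterns in difference sets, and for rings of integers of arbitrary function fields (Corollaries~\ref{patterns} and~\ref{rings});
\item together with a lower bound, the determination of the fields $\Fq$ for which a power saving for $\gamma_P$ always holds (Corollary~\ref{iff}).
\end{itemize}

\section{Properties of Intersective Polynomial Maps}

We begin with the standard comparison of the two quantities.

\begin{lemma}\label{delsarte}
Suppose that $w$ satisfies \eqref{vdc}, that $X\subset A_{<n}^l$, and that $X-X$ misses the support of $w$. Then $|X|\leq\varepsilon q^{nl}$.
\end{lemma}

\begin{proof}
Summing over the characters of $A_{<n}^l$ and using Parseval's identity, we get
\[
\begin{aligned}
0=\sum_z w(z)\,|X\cap(X+z)|
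&=q^{-nl}\sum_\chi\Big|\sum_{x\in X}\chi(x)\Big|^2\re\sum_z w(z)\chi(z)\\
&\geq q^{-nl}|X|^2-\varepsilon|X|.\qedhere
\end{aligned}
\]
\end{proof}

For $r\in\ZZ_{\geq0}^s$ put $|r|=r_1+\dots+r_s$. Let $\RR$ be the set of those $r$ with $|r|\leq k$ whose entries are not all divisible by $p$, and let $V(y)=(y^r)_{r\in\RR}$. Each non-constant monomial of degree at most $k$ is $(y^r)^{p^j}$ for a unique $r\in\RR$ and $j\geq0$. Hence
\begin{equation}\label{decomp}
P(y)=P(0)+\eta(V(y))
\end{equation}
for an additive polynomial map $\eta:A^\RR\to A^l$ of degree at most $k$. For non-zero $g\in A$, the class of $P(y)$ modulo $\eta(gA^\RR)$ depends only on $y \bmod g$.

\begin{lemma}\label{star}
If $P$ is intersective, then
\begin{equation}\label{cond}
P(A^s)\cap\eta(gA^\RR)\neq\emptyset\qquad\text{for every non-zero $g\in A$.}
\end{equation}
\end{lemma}

\begin{proof}
The image of $P(A^s)$ in the $\FF_p$-vector space $A^l/\eta(gA^\RR)$ is finite. If it did not contain $0$, some subspace of finite codimension would miss it.
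\end{proof}

We need \eqref{cond} with control on degrees, and for this we describe the kernel of $\eta$. The substitution in the next proof is a standard one for additive polynomials (compare \cite{DK}).

\begin{lemma}\label{kernel}
Let $\eta:A^N\to A^l$ be an additive polynomial map. There is an additive polynomial map $\rho:A^{N'}\to A^N$, with $0\leq N'\leq N$, whose image is a subgroup of finite index in $\ker\eta$. The degree of $\rho$ is bounded in terms of $N$, $l$ and the degree of $\eta$.
\end{lemma}

\begin{proof}
If $\rho_1$ works for the first component of $\eta$, we may pass to the remaining components of $\eta\circ\rho_1$. So assume that $l=1$, and write $\eta(u)=\sum_i\eta_i(u_i)$. Let $I$ be the set of $i$ with $\eta_i\neq0$. For $i\in I$ let $a_iu_i^{d_i}$ be the leading term of $\eta_i$, so that $d_i$ is a power of $p$.

Suppose that $\sum_{i\in I}a_ib_i^{d_i}=0$ for some non-zero $b\in A^I$. Among the $i$ with $b_i\neq0$, choose one with $d_i$ maximal. Substitute
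\[
u_i\mapsto b_iu_i,\qquad u_j\mapsto u_j+b_ju_i^{d_i/d_j}\quad(j\neq i,\ b_j\neq0).
\]
This substitution $\sigma$ has image of finite index in $A^N$, so it suffices to treat $\eta\circ\sigma$. The degree in $u_i$ has dropped and the other $\eta_j$ are unchanged. After a bounded number of steps, we may therefore assume that no such $b$ exists.

If $I$ is empty there is nothing to prove. Otherwise let $d=\max d_i$, and write $u_i=\sum_{0\leq j<d/d_i}t^jx_{ij}^{d/d_i}$. Then
\[
\sum_{i\in I}a_iu_i^{d_i}=\sum_{i,j}a_it^{jd_i}x_{ij}^d,
\]
so the elements $a_it^{jd_i}$ are linearly independent over $\Fq(t^d)$. They remain independent over $\Fq((t^{-d}))$, because $1,t,\dots,t^{d-1}$ is a basis both of $K$ over the first field and of $K_\infty$ over the second. By equivalence of norms,
\[
\Big|\sum_{i\in I}a_iu_i^{d_i}\Big|\gg\max_{i\in I}|u_i|^{d_i}.
\]
The other terms of $\eta(u)$ are $O(\max_{i\in I}|u_i|^{d_i/p})$. Thus the coordinates indexed by $I$ are bounded on $\ker\eta$, and we take for $\rho$ the inclusion of the other coordinates.
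\end{proof}

\begin{theorem}[Adelic roots]\label{adelic}
Suppose that $P$ satisfies \eqref{cond}. There is a point $\hat y\in\varprojlim(A/g)^s$ with the following property. If $g$ is monic and $y_g\in A_{<\deg g}^s$ represents $\hat y \bmod g$, then
\[
P(y_g)=\eta(gu)\quad\text{for some $u\in A^\RR$ with }\max_r\deg u_r\leq C\deg g+C_P.
\]
Here $C$ depends only on $q,s,l,k$, and $C_P$ only on $P$.
\end{theorem}

\begin{proof}
The sets $\{y \bmod g:P(y)\in\eta(gA^\RR)\}$ are finite and non-empty, and they form an inverse system. Let $\hat y$ be a point of the inverse limit.

Taking $g=1$ shows that $P(0)=\eta(b)$ for some $b\in A^\RR$. Hence $P(y)=\eta(V(y)+b)$, and $V(y_g)+b\equiv h \bmod g$ for some $h\in\ker\eta$. By Lemma~\ref{kernel}, $h=h_0+\rho(x)$ with $h_0$ in a fixed finite subset of $\ker\eta$. Replace $x$ by its remainder modulo $g$. This keeps $h$ in $\ker\eta$ and does not change its class modulo $g$. Now $u=(V(y_g)+b-h)/g$ has the required degree.
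\end{proof}

\section{Consequences of Theorem \ref{mainthm}}

Two features of the proof in Section~\ref{proof} are used here. It needs only \eqref{cond}, and it produces a weight supported on values $P(y)$ with $P_i(y)\neq0$ for every component $P_i$ that is not the zero polynomial. We write $\varepsilon(n)$ for the upper bound in Theorem~\ref{mainthm}, and take $n$ sufficiently large.

\subsection{Recognizing Intersective Maps}

\begin{coro}\label{criterion}
A non-constant polynomial map is intersective if and only if it satisfies \eqref{cond}. A polynomial $P\in A[y_1,\dots,y_s]$ of degree prime to $p$ is intersective if and only if it has a root modulo every non-zero $g\in A$.
\end{coro}

\begin{proof}
Condition \eqref{cond} gives $\alpha_P(n)\to0$, so no subgroup of finite index avoids the values of $P$. The converse is Lemma~\ref{star}.

In the second statement the condition is clearly necessary. Let $ay^r$ be a term of $P$ of top degree. Then $r\in\RR$, and $\eta$ acts on the $r$-th coordinate as multiplication by $a$. So $agA\subset\eta(gA^\RR)$, and a root modulo $ag$ gives \eqref{cond}.
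\end{proof}

\begin{example}\label{quintic}
Let $q=2$ and
\[
P(y)=(y^2+y+1)(y^3+t^2+t+1).
\]
At a prime $v$ of even degree, the first factor has a root in $O_v$. At a prime of odd degree, $t^2+t+1$ is a unit and every unit is a cube. Hence $P$ is intersective and $\alpha_P(n)\leq2^{-cn}$. Since $P$ has no root in $\FF_2(t)$, the results of \cite{Gr1,LS,BLW} do not apply to it.
\end{example}

\subsection{Patterns and Other Rings}

\begin{coro}\label{patterns}
Let $P=(P_1,\dots,P_l)$ be intersective, with every $P_i\neq0$. Let $X_1,\dots,X_l\subset A_{<n}$ be sets whose densities have product greater than $\varepsilon(n)$. Then there is a $y\in A^s$ with $0\neq P_i(y)\in X_i-X_i$ for all $i$.
\end{coro}

\begin{proof}
Apply Lemma~\ref{delsarte} to $X_1\times\dots\times X_l$.
\end{proof}

\begin{coro}\label{rings}
Let $\mathcal O$ be the integral closure of $A$ in a finite extension of $K$. Fix an $A$-basis of $\mathcal O$, and let $\mathcal O_{<n}$ be the set of elements with coordinates in $A_{<n}$. Theorem~\ref{mainthm} holds for polynomial maps $\mathcal O^s\to\mathcal O^l$ and subsets of $\mathcal O_{<n}^l$, with $c$ depending also on the degree of the extension.
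\end{coro}

\begin{proof}
In coordinates, such a map is a polynomial map over $A$.
\end{proof}

\subsection{Even and Odd Characteristic}

The next result shows that the two cases of Theorem~\ref{mainthm} really differ. For the corresponding problem about squares in $\ZZ$, see \cite{FL}.

\begin{theorem}\label{lower}
Let $q$ be odd and $P(y)=y^{q-1}$. There is a constant $C=C(q)$ such that $\gamma_P(n)\geq\exp(-C\sqrt n\log n)$ for all large $n$.
\end{theorem}

\begin{proof}
Let $d$ be the least odd integer with $Q:=q^d\geq2n$, and let $N$ be the number of monic primes of degree $d$. For large $n$ we have $dN\geq Q/2\geq n$. The group $H$ of $(q-1)$-th powers in $\FF_Q^\times$ has odd order, so $H$ and $-H$ are disjoint.

For an additive character $\chi$ of $\FF_Q$, the function $z\mapsto\EE_{h\in H}\chi(hz)$ takes a constant value $g_\chi$ on $H$. Let $\Omega$ be the convex hull of the $g_\chi$. Then each $\zeta\in\Omega$ is the value on $H$ of a convex combination $\phi_\zeta$ of characters.

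Let $w$ satisfy \eqref{vdc}. For $z$ in its support, let $N(z)$ be the number of monic primes $\pi$ of degree $d$ that do not divide $z$. We have $N(z)\geq1$ and $\prod_\pi\phi_\zeta(z \bmod \pi)=\zeta^{N(z)}$. The product is a convex combination of characters of $A$. Therefore the harmonic function
\[
u(\zeta)=\varepsilon+\re\sum_z w(z)\zeta^{N(z)}
\]
is non-negative on $\Omega$, and $u(0)=\varepsilon$. For $\zeta=1-1/N$ we may take $\phi_\zeta=\zeta+(1-\zeta)1_{\{0\}}$. The trivial character then has coefficient at least $\zeta^N$ in the product, so $u(1-1/N)\geq1/4$.

Let $R(x)$ be the distance from $x\in[0,1)$ to the complement of $\Omega$. The set $\Omega$ contains $1$. It also contains $-1/(Q-1)$, the average of $g_\chi$ over $\chi\neq1$. By Parseval's identity, $\sum_\chi(\im g_\chi)^2=Q/(2|H|)\geq1$, so some $g=g_\chi$ has $\im g\geq Q^{-1/2}$. The usual bound for Gauss sums gives $|g|\leq qQ^{-1/2}$. For large $Q$, the triangle with vertices $1,g,\bar g$ therefore contains the disc of radius $\frac12Q^{-1/2}$ about $x_1=2qQ^{-1/2}$. By convexity,
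\[
R(x)\geq\frac{x+1/Q}{6q}\quad(0\leq x\leq x_1),\qquad
R(x)\geq\frac{1-x}{2\sqrt Q}\quad(x_1\leq x<1).
\]
Harnack's inequality gives $|(\log u)'(x)|\leq2/R(x)$. Integrating from $0$ to $1-1/N$, we obtain $\log(1/(4\varepsilon))\ll_q\sqrt Q\log Q$. Since $Q\leq2q^2n$, the theorem follows.
\end{proof}

\begin{coro}\label{iff}
The quantity $\gamma_P(n)$ decays exponentially for every non-constant intersective polynomial map over $\Fq[t]$ if and only if $q$ is even. \qed
\end{coro}

\section{The Proof of Theorem \ref{mainthm}}\label{proof}

In this section $c$ and $C$, with or without subscripts, denote positive constants that depend only on $q,s,l,k$. Those without subscripts may change from line to line.

Let $U_1,\dots,U_d$ be finite $\FF_p$-vector spaces, and let $B$ be a function on their product that is a character in each variable. Its average, $\bias(B)$, is the probability that the character in any one chosen variable is trivial when the other variables are picked at random. In particular, composing $B$ with additive maps in each variable does not decrease the bias. We will also use Lovett's theorem \cite{Lo} that analytic rank is subadditive, which says that
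\begin{equation}\label{lovett}
\bias(BB')\geq\bias(B)\bias(B').
\end{equation}

\begin{lemma}\label{monomial}
Let $\kappa,d$ be positive integers, let $T=d(\kappa+d)$, and let $m_1,\dots,m_d>2T$. Suppose that $e(\xi z_1\cdots z_d)$ has bias at least $q^{-\kappa}$ on $\prod_iA_{<m_i}$. Then there is a non-zero $g\in A$ with
\[
\deg g\leq T,\qquad\|g\xi\|\leq q^{2T-m_1-\dots-m_d}.
\]
\end{lemma}

\begin{proof}
Put $\ell=\kappa+d$ and $J=\sum_{i<d}(m_i-\ell)$. Given $0\leq j\leq J$, write $j=\sum_{i<d}j_i$ with $0\leq j_i\leq m_i-\ell$, and restrict $z_i$ to $t^{j_i}A_{<\ell}$ for $i<d$. The bias is still at least $q^{-\kappa}$, while $z_1\cdots z_{d-1}=0$ with probability at most $(d-1)q^{-\ell}<q^{-\kappa}$. So there is a non-zero $g_j$ of degree at most $T$ with $\|g_jt^j\xi\|<q^{-m_d}$.

Let $\beta$ be the fractional part of $g_0\xi$, and suppose that $|\beta|\geq q^{T-m_d-J}$. Then $|t^j\beta|=q^{T-m_d}$ for some $0\leq j\leq J$. As $|g_jt^j\beta|<1$, we get
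\[
q^{T-m_d}\leq|g_jt^j\beta|=\|g_0g_jt^j\xi\|\leq|g_0|\,\|g_jt^j\xi\|<q^{T-m_d},
\]
a contradiction. Hence $g=g_0$ works.
\end{proof}

For $s=1$, estimates of the following kind were obtained in \cite{LLW,CGLLW,LL} by methods based on Vinogradov's mean value theorem.

\begin{theorem}[Weyl inequality]\label{weyl}
Let $m,\kappa$ be positive integers and let $\xi\in K_\infty^\RR$. If $|\EE_{y\in A_{<m}^s}e(\xi\cdot V(y))|\geq q^{-\kappa}$, then there is a monic $g$ with
\[
\deg g\leq C\kappa,\qquad\|g\xi_r\|\leq q^{C\kappa-m|r|}\quad(r\in\RR).
\]
\end{theorem}

\begin{proof}
We may assume that $m/\kappa$ is large, since otherwise $g=1$ works. The \emph{length} of $r$ is the sum of the base $p$ digits of its entries. We use induction on the largest length $d$ for which some $\xi_r$ is non-zero. For $d=1$ the phase is a character, and the claim is clear. Let $d\geq2$.

Fix $r\in\RR$ of length $d$. Its digits give a factorization $y^r=\prod_{j=1}^dy_{i_j}^{p^{a_j}}$ in which $\min a_j=0$ and each pair $(i_j,a_j)$ occurs fewer than $p$ times. We order the factors so that $a_1=0$.

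Differencing $d$ times kills the monomials of smaller length. It turns a product of $d$ additive maps $\ell_1\cdots\ell_d$ into $\sum_{\tau\in S_d}\prod_j\ell_j(h_{\tau(j)})$. By the Cauchy--Schwarz inequality, the resulting function of $h_1,\dots,h_d$ has bias at least $q^{-2^d\kappa}$. Restricting $h_j$ to the $i_j$-th coordinate axis, we obtain a function
\[
B(x)=e\Big(\sum_b\omega_b\,x_1^{p^{b_1}}\cdots x_d^{p^{b_d}}\Big)
\]
on $A_{<m}^d$ with the same lower bound on its bias. Every $b$ in the sum has $\min b_j=0$ and $\sum_jp^{b_j}\leq k$. The coefficient $\omega_a$ is $\xi_r$ times the product of the factorials of the digits of $r$, and this product is prime to $p$.

We now isolate the term $b=a$. Put $\mathbf t_b=(t^{p^{b_1}},\dots,t^{p^{b_d}})$. If $b\neq a$, then $b-a$ is not a constant vector, so $a_j+b_{j'}\neq a_{j'}+b_j$ for some $j,j'$. The polynomial $X_j^{p^{b_{j'}}}-X_{j'}^{p^{b_j}}$ vanishes at $\mathbf t_b$ but not at $\mathbf t_a$. Let $\Phi=\sum_\nu n_\nu X^\nu\in\FF_p[X_1,\dots,X_d]$ be the product of one such polynomial for each $b\neq a$. Put $m'=m-\deg\Phi$ and $\omega=\omega_a\Phi(\mathbf t_a)$. On $A_{<m'}^d$ we have
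\[
B'(x):=\prod_\nu B(t^{\nu_1}x_1,\dots,t^{\nu_d}x_d)^{n_\nu}
=e\big(\omega\,x_1x_2^{p^{a_2}}\cdots x_d^{p^{a_d}}\big).
\]
By \eqref{lovett}, $\bias(B')\geq q^{-C\kappa}$.

Next we remove the Frobenius powers. For $j\geq2$, each $z_j\in A_{<p^{a_j}m'}$ can be written uniquely as $\sum_{0\leq\nu<p^{a_j}}t^\nu x_{j,\nu}^{p^{a_j}}$, where $x_{j,\nu}\in A_{<m'}$ depends additively on $z_j$. For $z_1\in A_{<m'-k}$,
\[
e(\omega z_1\cdots z_d)=\prod_{\nu_2,\dots,\nu_d}B'\big(t^{\nu_2+\dots+\nu_d}z_1,x_{2,\nu_2},\dots,x_{d,\nu_d}\big).
\]
By \eqref{lovett} again, this has bias at least $q^{-C\kappa}$. Since $\sum_jp^{a_j}=|r|$, Lemma~\ref{monomial} gives the required approximation to $\xi_r$. Multiplying denominators, we find a monic $g$ and a positive integer $\kappa_1\leq C\kappa$ such that $\deg g\leq\kappa_1$ and $\|g\xi_r\|\leq q^{\kappa_1-m|r|}$ for all $r$ of length $d$.

It follows that the product of the $e(\xi_ry^r)$ over these $r$ is invariant, as a function on $A_{<m}^s$, under the subgroup $(gA_{<m-\kappa_1-1})^s$. It is therefore a linear combination, with coefficients of modulus at most $1$, of $q^{s(\kappa_1+1)}$ characters $e(\lambda\cdot y)$ with $\|g\lambda_i\|<q^{\kappa_1+1-m}$. Replacing the product by a suitable one of these characters leaves an average of modulus at least $q^{-C\kappa}$. The new phase involves only lengths less than $d$. If $g'$ is the denominator given by the inductive hypothesis, then $gg'$ works for $\xi$.
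\end{proof}

\begin{lemma}\label{local}
Let $v$ be a place of $K$ with uniformizer $\varpi$. Let $\varphi=\chi\circ R$, where $\chi$ is a continuous additive character of $K_v$, and $R\in K_v[y_1,\dots,y_s]$ has degree at most $k$ and $R(0)=0$. Let $f\geq0$ be least such that $\varphi=1$ on $\varpi^fO_v^s$. If $f\geq1$, then the mean $I$ of $\varphi$ on $O_v^s$ satisfies
\[
|I|\leq C_0\min\big(q_v^{-1/2},\,q_v^{-c_0f}\big).
\]
\end{lemma}

\begin{proof}
We start with the second bound. The statement depends only on the local field, so we may assume that $v$ is finite and that $\varpi$ is a prime of $A$. On $A^s$ we have $\varphi(y)=e(\xi\cdot V(y))$ with all $\xi_r\in A[1/\varpi]$. Suppose that $|I|\geq q^{-\kappa}$ with $\kappa$ a positive integer. Theorem~\ref{weyl}, with $m$ very large, gives a monic $g$ of degree at most $C\kappa$ such that all $g\xi_r$ lie in $A$. Then $\varpi^f$ divides $g$, so $f\deg v\leq C\kappa$.

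For the first bound, write $O_v=\FF[[\varpi]]$ and let $\chi_0$ be the canonical additive character of $\FF$. Then $\varphi=\chi_0\circ\phi$, where $\phi$ is a polynomial over $\FF$ of degree at most $k$ in finitely many of the power series coefficients of $y_1,\dots,y_s$. Since $\chi_0(x^p)=\chi_0(x)$, we may assume that no monomial of $\phi$ is a $p$-th power. We have $\phi\neq0$ because $f\geq1$.

Pick a variable $x$ that occurs in $\phi$, and write $\phi=\sum_i\phi_ix^i$. Let $rp^J$ be the degree in $x$, with $p\nmid r$, and put
\[
\phi^*=\sum_{j=0}^J(\phi_{rp^j})^{p^{J-j}}.
\]
This polynomial has degree at most $k^2$. It is non-zero: this is clear if $J=0$, and otherwise the last summand is the only one that is not a $p$-th power. So it vanishes with probability at most $k^2/q_v$.

Fix values of the other variables with $\phi^*\neq0$, and repeatedly replace terms $ax^{pi}$ with $i\geq1$ by $a^{1/p}x^i$. The coefficient of $x^r$ in the result is non-zero, so the result has positive degree prime to $p$. By Weil's bound \cite[Thm.~5.38]{LN}, the average over $x$ has modulus at most $kq_v^{-1/2}$. Hence $|I|\leq k^2q_v^{-1}+kq_v^{-1/2}$.
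\end{proof}

\emph{Proof of Theorem~\ref{mainthm}.} By Lemma~\ref{delsarte} it suffices to bound $\gamma_P(n)$. Let $\hat y$ be given by Lemma~\ref{star} and Theorem~\ref{adelic}. Put $m=\lfloor n/(2k)\rfloor$, so that $P(A_{<m}^s)\subset A_{<n}^l$ for large $n$. Let $L=\lfloor c_1m\rfloor$, where $c_1\leq1/4$ is a small constant to be chosen.

\medskip
\emph{The weight.} For $j\geq0$ define the balls
\[
U_v(j)=\hat y_v+\varpi_v^jO_v^s\quad(v\neq\infty),\qquad
U_\infty(j)=\{y\in K_\infty^s:\max_i|y_i|<q^{m-j}\}.
\]
Let $D=\sum_vD_v\,v$ be an effective divisor of degree at most $L$. Let $Y_D$ be the set of $y\in A^s$ that lie in $U_v(D_v)$ for all $v$, and let $\nu_D$ be the uniform probability measure on $Y_D$. If $d\in A$ is the finite part of $D$, then $Y_D$ is a coset of $(dA_{<m-\deg D})^s$ in $A_{<m}^s$.

Put $i_0=\lceil1/c_0\rceil$. For a parameter $0<\delta\leq1/(4i_0)$, define
\[
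\nu=\sum_{\deg D\leq L}q^{-\delta\deg D}\sum_{0\leq E\leq D}\mu(D-E)\,\nu_E,
\]
where $\mu$ is the M\"obius function on effective divisors. This signed measure has total mass $1$. There are at most $4q^L$ effective divisors of degree at most $L$, so the double sum has at most $16q^{2L}$ terms.

Fix a character $\chi$ of $A^l$, and put
\[
\psi=\chi\circ P,\qquad S(D)=\int\psi\,d\nu_D,\qquad W=\int\psi\,d\nu.
\]
We will bound $\re W$ from below. If $|S(D)|\leq q^{-3L}$ whenever $\deg D\leq L$, then $|W|\leq16q^{-L}$, which is enough. So assume that $|S(D)|>q^{-3L}$ for some such $D$.

\medskip
\emph{Factorization.} Write $\chi(\eta(u))=e(\xi\cdot u)$, so that $\psi(y)=\psi(0)e(\xi\cdot V(y))$ by \eqref{decomp}. Expand the indicator function of $Y_D$ in characters of $A_{<m}^s$. This gives a vector $\lambda$ with $\|d\lambda_i\|<q^{L-m}$ and
\[
\big|\EE_{y\in A_{<m}^s}e(\xi\cdot V(y)+\lambda\cdot y)\big|\geq q^{-(s+3)L}.
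\]
By Theorem~\ref{weyl}, there are a positive integer $M\leq CL$ and a monic $g$ with $\deg g\leq M$ such that
\[
\xi=\frac ag+\beta,\qquad a\in A^\RR,\qquad|g\beta_r|\leq q^{M-m|r|}.
\]
Take $y_g$ and $u$ from Theorem~\ref{adelic}. If $c_1$ is small enough and $n$ is large, then $m\geq L+2M+2$ and $|g\beta_ru_r|<q^{-1}$ for all $r$. Hence
\[
\psi(y_g)=e(g\xi\cdot u)=1,\qquad e(\beta\cdot V(y_g))=1,
\]
and therefore
\[
\psi(y)=e\Big(\frac ag\cdot\big(V(y)-V(y_g)\big)\Big)\,e(\beta\cdot V(y)).
\]
Call the second factor $\psi_\infty(y)$. By partial fractions, the first factor is a product of functions $\psi_v$ on $O_v^s$, one for each prime $v$ dividing $g$. Put $\psi_v=1$ at the other places. Then $\psi_v(\hat y_v)=1$ for finite $v$, and $\psi_\infty(0)=1$.

Let $S_v(j)$ be the mean of $\psi_v$ on $U_v(j)$, and put $S_v(-1)=0$. The first factor of $\psi$ is periodic modulo $g$. On $U_\infty(0)$, the second is invariant under $U_\infty(M+1)$. The map $A_{<m}\to(A/h)\times(A_{<m}/A_{<m-i})$ is onto whenever $h\neq0$ and $\deg h+i\leq m$. Since $m\geq L+2M+2$, the Chinese remainder theorem gives
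\[
S(D)=\prod_vS_v(D_v)\qquad\text{for every $D$ with $\deg D\leq L$.}
\]

Let $f_v\geq0$ be least such that $\psi_v=1$ on $U_v(f_v)$. Put $F=\sum_vf_v\,v$, $N=\deg F$ and $\theta_v=q_v^{-\delta}$. As $S_v(j)=1$ for $j\geq f_v$, we obtain
\begin{equation}\label{euler}
W=\sum_{\substack{0\leq D\leq F\\ \deg D\leq L}}\ \prod_{v\mid F}\theta_v^{D_v}\big(S_v(D_v)-S_v(D_v-1)\big).
\end{equation}

\medskip
\emph{The local factors.} Put $\tau_v=\sum_{0\leq j<f_v}\theta_v^{j-f_v}|S_v(j)|$. After an affine change of variables, Lemma~\ref{local} applies to $\psi_v$ on $U_v(j)$ with $f=f_v-j$. Splitting the sum at $i=i_0$, we find that
\[
\tau_v\leq C_0\sum_{i\geq1}q_v^{\delta i}\min\big(q_v^{-1/2},q_v^{-c_0i}\big)
\leq C_1q_v^{-1/2+i_0\delta}\leq C_1q_v^{-1/4}.
\]
The places of degree $j$ have total degree at most $2q^j$, and the places dividing $F$ have total degree at most $N$. Use the first fact for $q_v\leq N$ and the second for $q_v>N$. This gives
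\begin{equation}\label{sum}
\sum_{v\mid F}\tau_v\log q_v\leq C_2N^{1/2+i_0\delta}.
\end{equation}
Taking absolute values in \eqref{euler}, and using $\log q_v\geq1/2$, we get
\begin{equation}\label{tail}
|W|\leq q^{-\delta N}\prod_{v\mid F}(1+2\tau_v)\leq q^{-\delta N}\exp\big(4C_2N^{1/2+i_0\delta}\big).
\end{equation}
If $N\leq L$, the condition $\deg D\leq L$ in \eqref{euler} is automatic and the sum factors. Summation by parts gives
\begin{equation}\label{full}
W=q^{-\delta N}\prod_{v\mid F}(1+z_v),\qquad
z_v=(1-\theta_v)\sum_{0\leq j<f_v}\theta_v^{j-f_v}S_v(j),
\end{equation}
and $|z_v|\leq\delta\tau_v\log q_v$.

\medskip
\emph{Even $q$.} Choose $\delta$ to be a constant so small that $\delta C_1q_v^{-1/4}\log q_v\leq1$ for all $v$. Each $\psi_v$ takes values in $\{\pm1\}$, so each $z_v$ is real. Hence \eqref{full} gives $W\geq0$ when $N\leq L$. When $N>L$ and $L$ is large, \eqref{tail} gives $|W|\leq q^{-\delta L/2}$.

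\medskip
\emph{Odd $q$.} Take $\delta=C_3/\sqrt L$ with $C_3=8C_2+1$. For large $L$ we have $L^{i_0\delta}\leq2$. If $N>L$, then $N^{1/2+i_0\delta}\leq2N/\sqrt L$, and \eqref{tail} gives $|W|\leq e^{-\sqrt L}$.

If $N\leq L$, then \eqref{sum} gives $\sum_v|z_v|\leq C_4\sqrt{N/L}$ with $C_4=2C_2C_3$. For $N\leq L/C_4^2$ this is at most $1$. The product in \eqref{full} then vanishes or has argument at most $\sum_v\arcsin|z_v|\leq\pi/2$ in absolute value, so $\re W\geq0$. For $L/C_4^2<N\leq L$, formula \eqref{full} gives $|W|\leq e^{C_4}q^{-\delta N}\leq e^{-c\sqrt L}$.

\medskip
\emph{Conclusion.} For every character $\chi$ we have shown that $\re W\geq-q^{-cn}$ if $q$ is even, and $\re W\geq-e^{-c\sqrt n}$ if $q$ is odd. Let $Z\subset A^s$ be the union of the zero sets of those components of $P$ that are not the zero polynomial. Each $Y_E$ is a product of $s$ sets of size at least $q^{m-L}$. By the Schwartz--Zippel lemma, $\nu_E(Z)\leq klq^{L-m}$, and so
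\[
|\nu|(Z)\leq16klq^{3L-m}\leq16klq^{-L}.
\]
Restrict $\nu$ to the complement of $Z$, rescale it to have total mass $1$, and push it forward by $P$. After decreasing $c$, the resulting weight satisfies \eqref{vdc} with the required $\varepsilon$. \qed

\begin{rmk}
One case remains open. For odd $q$ we do not know whether $\alpha_P(n)$ decays exponentially for every intersective $P$ without a root in $A^s$. By Theorem~\ref{lower}, a bound for $\gamma_P$ valid for all intersective maps cannot give this. The two quantities can be far apart: for $P(y)=y^{q-1}$, Green's theorem \cite{Gr1} gives $\alpha_P(n)\ll q^{-cn}$, whereas Theorems~\ref{mainthm} and~\ref{lower} give $\gamma_P(n)=\exp(-n^{1/2+o(1)})$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AB1}
Ethan Ackelsberg and Vitaly Bergelson, \emph{Polynomial actions of rings of integers of global fields and quasirandomness of Paley-type graphs}, arXiv:2509.17868, 2025.

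\bibitem{AB2}
Ethan Ackelsberg and Vitaly Bergelson, \emph{A note on polynomial equidistribution and recurrence in finite characteristic}, arXiv:2603.22143, 2026.

\bibitem{BLW}
Pierre-Yves Bienvenu, Th\'ai Ho\`ang L\^e, and Gauree Wathodkar, \emph{A generalization of S\'ark\"ozy's theorem in function fields}, arXiv:2609.12499, 2026.

\bibitem{CGLLW}
J\'er\'emy Champagne, Zhenchao Ge, Th\'ai Ho\`ang L\^e, Yu-Ru Liu, and Trevor Wooley, \emph{Equidistribution of polynomial sequences in function fields: resolution of a conjecture}, arXiv:2512.16118, 2025.

\bibitem{DK}
Lou van den Dries and Franz-Viktor Kuhlmann, \emph{Images of additive polynomials in $\Fq((t))$ have the optimal approximation property}, Canad. Math. Bull. \textbf{45} (2002), 71--79.

\bibitem{FL}
Steve Fan and Andrew Lott, \emph{The optimal van der Corput property for squares}, arXiv:2610.07765, 2026.

\bibitem{FLMMR}
Steve Fan, Andrew Lott, \'Akos Magyar, M\'at\'e Matolcsi, and Imre Ruzsa, \emph{On the van der Corput property for cubes}, arXiv:2611.05267, 2026.

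\bibitem{Gr1}
Ben Green, \emph{S\'ark\"ozy's theorem in function fields}, Q. J. Math. \textbf{68} (2017), 237--242.

\bibitem{Gr2}
Ben Green, \emph{On S\'ark\"ozy's theorem for shifted primes}, J. Amer. Math. Soc. \textbf{37} (2024).

\bibitem{GS}
Ben Green and Mehtaab Sawhney, \emph{New bounds for the Furstenberg--S\'ark\"ozy theorem}, arXiv:2411.17448, 2024.

\bibitem{KM}
Teturo Kamae and Michel Mend\`es France, \emph{Van der Corput's difference theorem}, Israel J. Math. \textbf{31} (1978), 335--342.

\bibitem{Ko}
Aleksandra Kowalska, \emph{S\'ark\"ozy's theorem in $\FF_2[x]$}, arXiv:2510.27573, 2025.

\bibitem{LLW}
Th\'ai Ho\`ang L\^e, Yu-Ru Liu, and Trevor Wooley, \emph{Equidistribution of polynomial sequences in function fields, with applications}, Adv. Math. (2025), arXiv:1311.0892.

\bibitem{LL}
Th\'ai Ho\`ang L\^e and Andrew Lott, \emph{Bourgain's $L^2$ pointwise ergodic theorem over function fields}, arXiv:2605.28997, 2026.

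\bibitem{LS}
Anqi Li and Lisa Sauermann, \emph{S\'ark\"ozy's theorem in various finite field settings}, SIAM J. Discrete Math. \textbf{38} (2024).

\bibitem{Li}
Guoquan Li, \emph{The Furstenberg--S\'ark\"ozy theorem for intersective polynomials in function fields}, Finite Fields Appl. \textbf{58} (2019).

\bibitem{LN}
Rudolf Lidl and Harald Niederreiter, \emph{Finite fields}, second ed., Cambridge University Press, 1997.

\bibitem{Lo}
Shachar Lovett, \emph{The analytic rank of tensors and its applications}, Discrete Anal. (2019), Paper No.~7.

\bibitem{OA}
OpenAI, \emph{A power saving for intersective polynomial differences with an exponent depending only on the degree}, preprint, github.com/openai/math, 2026.

\bibitem{Sa}
Andr\'as S\'ark\"ozy, \emph{On difference sets of sequences of integers. I}, Acta Math. Acad. Sci. Hungar. \textbf{31} (1978), 125--149.

\end{thebibliography}

\end{document}
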